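\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tu}{\mathbf{1}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Fusion rules for spherical $G$-extensions by partial traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bischoff and Jones showed that the fusion rules of a spherical $G$-extension of a
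fusion category $\cC$ can be read off from the action of $G$ on $Z(\cC)$. We give
a short proof of their theorem by taking partial traces of the isomorphisms that
define the action. We then deduce the fusion rules when $Z(\cC)$ is pointed. We
also prove their formula for cyclic permutation extensions directly, by an argument
that applies to every permutation group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a finite group $G$ acts on a two dimensional topological phase or a rational
conformal field theory, the symmetry defects enlarge the fusion category of the
model to a $G$-graded one \cite{BBCW}. Etingof, Nikshych and Ostrik \cite{ENO10}
construct all $G$-extensions $\cC\subseteq\cD$ from categorical actions of $G$ on
the Drinfeld center $Z(\cC)$. The action determines the fusion rules of $\cD$, but
the construction does not display them.

Bischoff and Jones \cite{BJ} solved this problem for spherical $\cD$. Let
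$L\in Z(\cC)$ be the canonical Lagrangian algebra. The space
$\bigoplus_g Z(\cC)(L,g^{-1}(L))$ carries a composition product and a convolution
product, both computable from the action. Their main theorem says that composition
makes it the fusion algebra of $\cD$, and that the minimal convolution idempotents
are the simple objects scaled by their dimensions. They first prove this for
trivial $G$, by writing the idempotents in terms of dual bases of trivalent vertices
and multiplying them graphically. For general $G$ they realize $Z(\cD)$ as an
equivariantization, put lax and oplax monoidal structures on the induction functor,
and transport the two products through an adjunction.

In this paper we prove the theorem for all $G$ at once
(\textbf{Theorem \ref{main}}), without the center of $\cD$, equivariantization or
recoupling. Here is the idea. By the definition of the action, an object of
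$Z(\cC)$ can cross a strand of degree $g$, and is translated by $g^{-1}$ in doing
so. If we close the strand $X$ into a loop, we get a morphism
$T_X\colon L\to g^{-1}(L)$, and nested loops multiply like objects. If we leave the
strand open, a morphism $a\colon L\to g^{-1}(L)$ gives a scalar $\hat a(Y)$ for each
simple $Y$ of degree $g^{-1}$, and convolution becomes the pointwise product. So we
never have to convolve two loops. It is enough to evaluate $\widehat{T_X}(Y)$, whose
trace is the multiplicity of $\tu$ in $X\otimes Y$.

There are two applications in \cite{BJ}, and we recover both. The first is to
categories with pointed center (\textbf{Theorem \ref{pointed}}); here the printed
formula needs a small correction, see Remark \ref{correction}. The second expresses
the fusion rules of the cyclic permutation extension of $\cC^{\boxtimes n}$, for
modular $\cC$, by higher genus fusion coefficients of $\cC$. We obtain it from the
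two partial traces of the double braiding, with no Lagrangian algebra. The argument
works for any permutation group (\textbf{Theorem \ref{perm}}), and the cyclic formula
is a special case (\textbf{Corollary \ref{cyclic}}). As in \cite{BJ}, the existence
of a spherical structure is a hypothesis.

The tools have a history. For trivial $G$, the action of the fusion ring by loops
appears in \cite{NS,Os} and is developed for condensable algebras in \cite{DNRX}, and
the passage from $a$ to $\hat a$ is a form of Shimizu's Fourier transform \cite{Sh}.
Our contribution is to play these two constructions against each other in the graded
setting. Permutation extensions have been treated through modular functors
\cite{BS}, through bare defects \cite{Del}, and for vertex operator algebras in
\cite{Gui,DXY}; the role of branched covers is known from \cite{BS,Gui}. Closest to
Section \ref{crossed} are the crossed $S$-matrices and twisted Verlinde formulas of
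\cite{BBCW,Des,DM}, of which Lemma \ref{character} is a streamlined form. Jiang and
Sun \cite{JS} recently obtained cyclic permutation fusion rules for vertex operator
algebras from such a formula and the previously computed $S$-matrix of the orbifold.
Here the crossed $S$-matrix comes from the observation that a cycle leaves no
nonempty proper subset of its points invariant. This is a variant of the trace
computation in \cite[Lemma 4.4]{BJ}. None of the results mentioned in this paragraph,
and no result of \cite{BJ}, is used in our proofs.

Section \ref{prelim} fixes notation and recalls standard facts. Section
\ref{recover} proves the main theorem and treats pointed centers. Section
\ref{crossed}, which is independent of Section \ref{recover}, treats permutation
extensions.

\section{Preliminaries}\label{prelim}

Fusion categories are over $\CC$ and are taken to be strict; our general reference
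is \cite{EGNO}. We write $\cC(X,Y)$ for morphism spaces, $\bar X$ for duals,
$\Irr(\cC)$ for a set of representatives of the simple objects, and $K(\cC)$ for the
complexified Grothendieck ring. Composition of morphisms is written as
juxtaposition. Let $\nu\colon K(\cC)\to\CC$ be the linear form
$\nu(X)=\dim\cC(\tu,X)$. For simple objects, $\nu(X\otimes Y)=\delta_{\bar X,Y}$ and
$N_{XY}^Z=\nu(X\otimes Y\otimes\bar Z)$.

In a spherical fusion category, the dimension $d_X=d_{\bar X}$ of a simple object is
real and nonzero \cite[Section 2]{ENO05}. Put $\Dim\cC=\sum_{X\in\Irr(\cC)}d_X^2$.
Closing the $X$ strand of a morphism $X\otimes V\to X\otimes W$ gives its left
partial trace $\Tr^l_X\colon V\to W$, and $\Tr^r_X$ is defined likewise. The strands
of a tensor product may be closed one at a time, and closing all strands of an
endomorphism gives its trace $\Tr$.

\subsection{Modular categories}
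Let $\cC$ be modular with braiding $\sigma$, and let
$S_{U,w}=\Tr(\sigma_{w,U}\sigma_{U,w})$. We use the following facts
\cite[Sections 8.13, 8.14]{EGNO}. We have $S_{U,w}=S_{w,U}$ and
$S_{\bar U,w}=S_{U,\bar w}$. The maps $\chi_w(U)=S_{U,w}/d_w$, for $w\in\Irr(\cC)$,
are distinct and are all the characters of $K(\cC)$. For simple $U,V$ we have
$\sum_w S_{U,w}S_{w,\bar V}=\delta_{U,V}\Dim\cC$.

Set $q_w=\sqrt{\Dim\cC}/d_w$ and $H=\sum_{Z\in\Irr(\cC)}[Z\otimes\bar Z]$. The cases
$V=\tu$ and $V=U$ of the last identity give
\begin{equation}\label{orth}
\nu=\sum_{w\in\Irr(\cC)}q_w^{-2}\chi_w,\qquad \chi_w(H)=q_w^2 .
\end{equation}
For an integer $k\geq0$, the \emph{genus $k$ fusion coefficients} are
\[
{}^kN_{U_1,\dots,U_s}=\sum_{Z_0,\dots,Z_k\in\Irr(\cC)}
\dim\cC(U_1\otimes\dots\otimes U_s,\,Z_0\otimes\dots\otimes Z_k)\;
\nu(Z_0\otimes\dots\otimes Z_k).
\]
An upper index stands for the dual lower index. Summing over $Z_0$ shows that this
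number is $\nu(H^k[U_1]\cdots[U_s])$. So \eqref{orth} yields the higher genus
Verlinde formula of \cite{MS}:
\begin{equation}\label{verlinde}
{}^kN_{U_1,\dots,U_s}=\sum_{w\in\Irr(\cC)}q_w^{2k-2}\,\chi_w(U_1)\cdots\chi_w(U_s).
\end{equation}

\subsection{Extension theory}
A \emph{$G$-extension} of $\cC$ is a faithfully graded fusion category
$\cD=\bigoplus_{g\in G}\cD_g$ with $\cD_1=\cC$. We recall how it defines an action of
$G$ on $Z(\cC)$, following \cite[Section 3.1]{GNN} and \cite{ENO10}. Left and right
multiplication both identify $Z(\cC)$ with the category of bimodule endofunctors of
$\cD_g$, and $g$ acts by comparing the two identifications. Write $V^g=g^{-1}(V)$,
and likewise for morphisms. Thus the action comes with isomorphisms
\[
\phi_{V,X}\colon V\otimes X\to X\otimes V^g,\qquad V\in Z(\cC),\quad X\in\cD_g,
\]
natural in both variables. For $g=1$ these are the half-braidings. The tensorators
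$\rho\colon V^g\otimes W^g\to(V\otimes W)^g$ and $\mu\colon(V^g)^h\to V^{gh}$ of the
action are defined by requiring, for $X\in\cD_g$ and $Y\in\cD_h$, that
\begin{align}
\phi_{V\otimes W,X}&=(1_X\otimes\rho)(\phi_{V,X}\otimes1)(1_V\otimes\phi_{W,X}),
\label{hexV}\\
\phi_{V,X\otimes Y}&=(1_{X\otimes Y}\otimes\mu)(1_X\otimes\phi_{V^g,Y})
(\phi_{V,X}\otimes1_Y).\label{hexX}
\end{align}
They are natural and $\mu$ is monoidal. In computations we omit them, as one omits
associators.

If $\cD$ is spherical, then for every $g$
\begin{equation}\label{equal}
\sum_{X\in\Irr(\cD_g)}d_X^2=\Dim\cC .
\end{equation}
Indeed, let $R_g=\sum_{X\in\Irr(\cD_g)}d_X[X]$ and $Y\in\Irr(\cD_g)$. Frobenius
reciprocity gives $[Y]R_1=d_YR_g$, and we take dimensions.

\section{Reading the fusion rules off the Lagrangian algebra}\label{recover}

\subsection{The algebra and its two products}
Let $\cC$ be spherical. The canonical Lagrangian algebra $L\in Z(\cC)$ has underlying
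object $\bigoplus_{U\in\Irr(\cC)}U\otimes\bar U$. Its half-braiding with $U$ has
components
\[
\sqrt{d_Y}\sqrt{d_Z}\,\sum_i i\otimes i^\bullet\colon\
Y\otimes\bar Y\otimes U\to U\otimes Z\otimes\bar Z ,
\]
where $i$ and $i^\bullet$ run over dual bases of $\cC(Y,U\otimes Z)$ and
$\cC(\bar Y\otimes U,\bar Z)$. Its multiplication $m$ and comultiplication $\Delta$
are the direct sums of those of the algebras $U\otimes\bar U$, each divided by
$\sqrt{d_U}$. This is a Frobenius algebra in $Z(\cC)$ with $m\Delta=1_L$. Up to
isomorphism the algebra does not depend on the spherical structure
\cite[Lemma 3.5]{DMNO}. Neither does $\Delta$, which is the only bimodule section of
$m$ because $L$ is connected.

Let $\eta\colon\tu\to L$ and $\epsilon\colon L\to\tu$ be the inclusion of, and the
projection onto, the summand $U=\tu$. They are morphisms in $\cC$, not in $Z(\cC)$.
The proof of the main theorem uses just three properties of $L$.
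\begin{enumerate}
\item[(L1)] For $V\in Z(\cC)$, the map $f\mapsto f\eta$ is a bijection
$Z(\cC)(L,V)\to\cC(\tu,V)$.
\item[(L2)] For $U\in\Irr(\cC)$, the morphism
$\pi_U=(1_U\otimes\epsilon)\phi_{L,U}\colon L\otimes U\to U$ is a nonzero multiple of
$1_U\otimes\ev_U$ on $U\otimes\bar U\otimes U$, and is zero on the other summands.
\item[(L3)] $\epsilon m=\epsilon\otimes\epsilon$ and $\Delta\eta=\eta\otimes\eta$.
\end{enumerate}
Property (L1) is the usual adjunction for the forgetful functor
\cite[Theorem 2.3]{BK}. Property (L2) is the case $Z=\tu$ of the displayed formula,
and (L3) holds because $m$ and $\Delta$ are direct sums.

Given an action of $G$ on $Z(\cC)$, put $E_g=Z(\cC)(L,L^g)$ and $E=\bigoplus_gE_g$.
Following \cite{BJ}, define for $a\in E_g$ and $b\in E_h$
\[
a\circ b=\mu\,a^h\,b\in E_{gh},\qquad
a*b=\begin{cases} m^g\rho\,(a\otimes b)\Delta\in E_g&\text{if }g=h,\\
0&\text{if }g\neq h.\end{cases}
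\]

\subsection{\texorpdfstring{$G$}{G}-extensions}
The following is the main theorem of \cite{BJ}; see Corollary 3.4 and Section 3.2
there.

\begin{thm}\label{main}
Let $\cD$ be a spherical $G$-extension of $\cC$. There is a $G$-graded linear
isomorphism $K(\cD)\to E$, $[X]\mapsto T_X$, such that for all $X,Y\in\Irr(\cD)$
\[
T_X\circ T_Y=\sum_{Z\in\Irr(\cD)}N_{XY}^Z\,T_Z,\qquad
T_X*T_Y=\frac{\delta_{X,Y}}{d_X}\,T_X .
\]
\end{thm}

\begin{proof}
For $V\in Z(\cC)$, $v\in\cC(\tu,V)$ and $X\in\cD_g$, set
\[
\Gamma_X(v)=\phi_{V,X}(v\otimes1_X)\colon X\to X\otimes V^g,\qquad
t_X(v)=\Tr^l_X\Gamma_X(v)\colon\tu\to V^g .
\]
If $f$ is a morphism in $Z(\cC)$ with source $V$, then naturality and \eqref{hexX}
give
\begin{equation}\label{gamma}
\Gamma_X(fv)=(1_X\otimes f^g)\Gamma_X(v),\qquad
\Gamma_{X\otimes Y}(v)=(1_X\otimes\phi_{V^g,Y})(\Gamma_X(v)\otimes1_Y).
\end{equation}

\emph{Closed strands.} Closing the strands in \eqref{gamma} gives
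$t_X(fv)=f^gt_X(v)$ and $t_{X\otimes Y}(v)=t_Y(t_X(v))$. By (L1) there is a unique
$T_X\in E_g$ with $T_X\eta=t_X(\eta)$, and it depends additively on the class of $X$.
For $Y\in\cD_h$,
\[
T_{X\otimes Y}\,\eta=t_Y(T_X\eta)=(T_X)^h\,t_Y(\eta)=(T_X)^h\,T_Y\,\eta .
\]
So $T_{X\otimes Y}=T_X\circ T_Y$, which is the first formula.

\emph{Open strands.} For $a\in E_g$ and $Y\in\cD_{g^{-1}}$, set
\[
\hat a(Y)=(1_Y\otimes\epsilon)\,\Gamma_Y(a\eta)\in\End(Y).
\]
This is natural in $Y$, so we may regard $\hat a$ as a function on
$\Irr(\cD_{g^{-1}})$. For $a,b\in E_g$, (L3) gives
$(a*b)\eta=m^g(a\eta\otimes b\eta)$. By \eqref{gamma}, (L3) and \eqref{hexV},
\[
\widehat{a*b}(Y)=(1_Y\otimes\epsilon\otimes\epsilon)\,\Gamma_Y(a\eta\otimes b\eta)
=\hat a(Y)\,\hat b(Y).
\]
Suppose that $\hat a=0$, and fix a nonzero $Y\in\cD_{g^{-1}}$. By \eqref{gamma}, for
every $U\in\Irr(\cC)$,
\[
0=\hat a(Y\otimes U)=(1_Y\otimes\pi_U)(\Gamma_Y(a\eta)\otimes1_U).
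\]
By (L2) and duality, this says that the component $Y\to Y\otimes U\otimes\bar U$ of
$\Gamma_Y(a\eta)$ is zero. Hence $\Gamma_Y(a\eta)=0$. As $\phi$ is invertible,
$a\eta=0$, and so $a=0$ by (L1). Thus $a\mapsto\hat a$ embeds $(E_g,*)$ in the algebra
of functions on $\Irr(\cD_{g^{-1}})$.

\emph{Comparison.} For $U\in\Irr(\cC)$, (L2) gives
$\epsilon\,t_U(\eta)=\Tr(\pi_U(\eta\otimes1_U))=\delta_{U,\tu}$. By additivity,
$\epsilon\,t_U(\eta)=\nu(U)$ for all $U\in\cC$. For simple $X\in\cD_g$ and
$Y\in\cD_{g^{-1}}$ we get
\[
d_Y\,\widehat{T_X}(Y)=\epsilon\,t_Y(t_X(\eta))=\epsilon\,t_{X\otimes Y}(\eta)
=\nu(X\otimes Y)=\delta_{\bar X,Y}.
\]
So the embedding sends $d_XT_X$ to the indicator function of $\bar X$. These
functions are orthogonal idempotents and form a basis. Hence the $T_X$ with
$X\in\Irr(\cD_g)$ form a basis of $E_g$, and the second formula holds.
\end{proof}

The fusion rules can now be computed without knowing the spherical structure.

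\begin{cor}\label{algorithm}
The minimal idempotents of $(E_g,*)$ are the elements $e_X=d_XT_X$ with
$X\in\Irr(\cD_g)$, and $e_\tu=1_L$. Write $e_X\circ e_Y=\sum_ZC_{XY}^Ze_Z$. For each
$X$ exactly one coefficient $C^\tu_{XY}$ is nonzero, and it is positive. If $d_X^+$
denotes its positive square root, then
\[
N_{XY}^Z=\bigl|C_{XY}^Z\bigr|\,\frac{d_Z^+}{d_X^+d_Y^+}.
\]
\end{cor}

\begin{proof}
By Theorem \ref{main}, $C_{XY}^Z=N_{XY}^Z\,d_Xd_Y/d_Z$. In particular
$C_{XY}^\tu=\delta_{\bar X,Y}\,d_X^2$, so $d_X^+=|d_X|$.
\end{proof}

\subsection{Example: Fusion categories with pointed center}
Suppose that $Z(\cC)$ is pointed. By (L1), $L=\bigoplus_{x\in\Lambda}x$, where
$\Lambda$ is the group of simple objects of $Z(\cC)$ with underlying object $\tu$. A
$G$-extension $\cD$ has integral Frobenius--Perron dimension $|G||\Lambda|$, so it
admits a spherical structure \cite[Propositions 8.23, 8.24]{ENO05}.

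Put $\Lambda_g=\Lambda\cap g^{-1}(\Lambda)$. Both $L$ and $L^g$ have a subalgebra
supported on $\Lambda_g$. Let $I_g$ be the set of algebra isomorphisms from the first
to the second. Extending by zero, we view $I_g$ as a subset of $E_g$.

\begin{thm}\label{pointed}
The set $I_g$ is a torsor over the character group $\widehat{\Lambda_g}$, and it
indexes $\Irr(\cD_g)$. Let $\alpha\in I_g$, $\beta\in I_h$, $\gamma\in I_{gh}$ and
$M=\Lambda_h\cap\Lambda_{gh}$. If $\gamma$ agrees with $\alpha\circ\beta$ on $M$, then
\[
N_{\alpha\beta}^\gamma=
\frac{|M|\sqrt{|\Lambda|}}{\sqrt{|\Lambda_g|\,|\Lambda_h|\,|\Lambda_{gh}|}},
\]
and otherwise $N_{\alpha\beta}^\gamma=0$.
\end{thm}

\begin{proof}
Associativity and nondegeneracy of the Frobenius form make every component
$m_{x,y}\colon x\otimes y\to xy$ invertible. The bimodule section $\Delta$ therefore
has components $|\Lambda|^{-1}m_{x,y}^{-1}$. So $E_g$, with the product
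$|\Lambda|(a*b)$, is a twisted group algebra of $\Lambda_g$, and its trivializations
are the elements of $I_g$. It is commutative by Theorem \ref{main}, so a
trivialization exists. Hence $I_g$ is a torsor over $\widehat{\Lambda_g}$, and the
minimal idempotents of $(E_g,*)$ are $e_\alpha=\frac{|\Lambda|}{|\Lambda_g|}\alpha$.

The product $\alpha\circ\beta=\mu\,\alpha^h\beta$ is an algebra isomorphism on $M$ and
vanishes elsewhere. By orthogonality of characters, it is the average of its
$|\Lambda_{gh}|/|M|$ extensions $\gamma\in I_{gh}$. Thus
$C_{\alpha\beta}^\gamma=|\Lambda||M|/(|\Lambda_g||\Lambda_h|)$ for these $\gamma$, and
the other coefficients vanish. Taking $h=g^{-1}$ gives
$(d_\alpha^+)^2=|\Lambda|/|\Lambda_g|$. Now apply Corollary \ref{algorithm}.
\end{proof}

\begin{rem}\label{correction}
In the setting of \cite[Theorems 3.7, 3.8]{BJ}, the functors $g$ are strict, and
$\mu$ acts on a simple object $x$ by the scalar
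$\langle\omega_{h^{-1},g^{-1}},x\rangle$. Here $\omega$ is a $2$-cocycle and
$\langle\cdot,\cdot\rangle$ is the bicharacter of the quadratic form. Then
$I_g=\widehat{\Lambda_g}$, and the condition on $\gamma$ reads
\[
\gamma(x)=\langle\omega_{h^{-1},g^{-1}},x\rangle\,\alpha(h(x))\,\beta(x)
\qquad\text{for all }x\in M.
\]
The arXiv version of \cite{BJ} has $\alpha(x)$ for $\alpha(h(x))$, and
$\Lambda_g\cap\Lambda_h$ for $M=h^{-1}(\Lambda_g)\cap\Lambda_h$. The translation by
$h$ is necessary. Without it, the extension $\Vect(\ZZ/3\ZZ)\subseteq\Vect(S_3)$ would
have a commutative fusion ring.
\end{rem}

\section{Permutation crossed extensions of modular categories}\label{crossed}

Let $\cC$ be modular, and let $G\leq S_n$ act strictly on $\cB=\cC^{\boxtimes n}$ by
permuting the factors. Let $\cD$ be a $G$-crossed braided extension of $\cB$ for this
action. We assume that $\cD$ has a spherical structure extending that of $\cB$. We
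take $\Irr(\cB)=\Irr(\cC)^n$, so that a simple $W$ is either equal to $g(W)$ or not
isomorphic to it.

\subsection{Tracing the double braiding}
The crossed braiding consists of natural isomorphisms
$\sigma_{X,Y}\colon X\otimes Y\to g(Y)\otimes X$ for $X\in\cD_g$. For $W\in\cB$ put
\[
\Omega_{W,X}=\sigma_{X,W}\,\sigma_{W,X}\colon W\otimes X\to g(W)\otimes X .
\]
For $V,W\in\cB$ and $Y\in\cD_h$, the hexagon axioms give
\begin{align}
\Omega_{W,X\otimes Y}&=(\sigma_{X,h(W)}\otimes1_Y)(1_X\otimes\Omega_{W,Y})
(\sigma_{W,X}\otimes1_Y),\label{omX}\\
\Omega_{V\otimes W,X}&=(1_{g(V)}\otimes\sigma_{X,W})(\Omega_{V,X}\otimes1_W)
(1_V\otimes\sigma_{W,X}).\label{omW}
\end{align}
We first close the right strand. For $W\in\Irr(\cB)$, the morphism
$\Tr^r_X\Omega_{W,X}\colon W\to g(W)$ is a scalar $\psi_W(X)$, which is zero unless
$g(W)=W$.

\begin{lem}\label{character}
Each $\psi_W$ is a character of $K(\cD)$. For $X\in\cB$,
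\[
\nu(X)=\sum_{W\in\Irr(\cB)}q_{W_1}^{-2}\cdots q_{W_n}^{-2}\;\psi_W(X).
\]
\end{lem}

\begin{proof}
Additivity follows from naturality. Closing $Y$ in \eqref{omX} gives zero if
$h(W)\neq W$, and gives $\psi_W(Y)\,\Omega_{W,X}$ otherwise. Closing $X$ as well, we get
$\psi_W(X\otimes Y)=\psi_W(X)\psi_W(Y)$ in both cases. On $K(\cB)$ the character
$\psi_W$ equals $\chi_W$, so the formula is \eqref{orth} for $\cB$.
\end{proof}

We now close the left strand. Let $\Cyc(g)$ be the set of cycles of $g$ in
$\{1,\dots,n\}$, including those of length one. For a family $U=(U_o)_{o\in\Cyc(g)}$
of objects of $\cC$, let $\tilde U\in\cB$ have the factor $U_o$ in every position
belonging to $o$. Then $g(\tilde U)=\tilde U$, and every $g$-fixed $W\in\Irr(\cB)$ is
$\tilde w$ for a unique $w\in\Irr(\cC)^{\Cyc(g)}$.

\begin{lem}\label{label}
For each $X\in\Irr(\cD_g)$ there is a unique $x\in\Irr(\cC)^{\Cyc(g)}$, called the
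label of $X$, such that
$\Tr\Omega_{\tilde U,X}=d_X\prod_o\chi_{x_o}(U_o)$ for all families $U$.
\end{lem}

\begin{proof}
As $X$ is simple, $\Tr^l_{\tilde U}\Omega_{\tilde U,X}$ is a scalar $\lambda(U)$. By
naturality it depends only on the isomorphism classes of the $U_o$. Closing the two
left strands of \eqref{omW} shows that $\lambda(U\otimes U')=\lambda(U)\lambda(U')$,
and $\lambda$ is $1$ on the family of units.

Suppose that $U_o=P\oplus Q$ for some cycle $o$. Then
$\tilde U=\bigoplus_{J\subseteq o}U^J$, where $U^J$ has $P$ in the positions in $J$ and
$Q$ in the positions in $o\setminus J$. By naturality, $\Omega_{\tilde U,X}$ maps
$U^J\otimes X$ to $U^{g(J)}\otimes X$. Only the diagonal blocks contribute to the
trace, and since $o$ is a cycle, $g(J)=J$ holds only for $J=o$ and $J=\emptyset$. So
$\lambda$ is additive in each $U_o$.

Therefore $\lambda$ is a character of $K(\cC)^{\otimes\Cyc(g)}$. It is thus a product
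of characters $\chi_{x_o}$, with the $x_o$ uniquely determined.
\end{proof}

The two partial traces compute the same full trace,
$\Tr\Omega_{\tilde w,X}=d_{\tilde w}\,\psi_{\tilde w}(X)$. Since
$d_{\tilde w}=\prod_od_{w_o}^{|o|}$ and $S$ is symmetric, Lemma \ref{label} gives
\begin{equation}\label{psi}
\psi_{\tilde w}(X)=\kappa_X\prod_{o\in\Cyc(g)}q_{w_o}^{|o|-1}\chi_{w_o}(x_o),
\qquad
\kappa_X=\frac{d_X}{\prod_o d_{x_o}(\Dim\cC)^{(|o|-1)/2}} .
\end{equation}

\subsection{Fusion rules}
Let $g_1,\dots,g_r\in G$ have product $1$, and let $O$ be an orbit of the group they
generate. Define $k_O$ by
\begin{equation}\label{RH}
2k_O-2=-2|O|+\sum_{i=1}^r\ \sum_{o\in\Cyc(g_i),\ o\subseteq O}(|o|-1).
\end{equation}
By the Riemann--Hurwitz formula, $k_O$ is the genus of the connected branched cover of
the sphere with monodromies $g_1|_O,\dots,g_r|_O$. So it is a nonnegative integer.

\begin{thm}\label{perm}
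Taking labels is a bijection $\Irr(\cD_g)\to\Irr(\cC)^{\Cyc(g)}$, and it commutes with
duals. If $g_1\cdots g_r=1$ and $X_i\in\Irr(\cD_{g_i})$ has label $(x_{i,o})_o$, then
\[
\nu(X_1\otimes\dots\otimes X_r)=\prod_O{}^{k_O}N_{x|O}.
\]
Here $O$ runs over the orbits of $\langle g_1,\dots,g_r\rangle$, and $x|O$ is the list
of all $x_{i,o}$ with $o\subseteq O$.
\end{thm}

\begin{proof}
Apply Lemma \ref{character} to $X_1\otimes\dots\otimes X_r$. Only those $W$ fixed by
every $g_i$ contribute, and such a $W$ is a choice of one $w\in\Irr(\cC)$ for each
orbit $O$. Substitute \eqref{psi}. The sum factors over the orbits, and the exponent of
$q_w$ in the factor for $O$ is the right side of \eqref{RH}. By \eqref{verlinde},
\begin{equation}\label{signed}
\nu(X_1\otimes\dots\otimes X_r)=\kappa_{X_1}\cdots\kappa_{X_r}\prod_O{}^{k_O}N_{x|O}.
\end{equation}

When $r=2$, the orbits are the cycles of $g_1$ and every $k_O$ is zero. So for simple
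$X\in\cD_g$ and $Y\in\cD_{g^{-1}}$ with labels $x$ and $y$, equation \eqref{signed}
reads
\[
\delta_{\bar X,Y}=\kappa_X\kappa_Y\,\delta_{\bar x,y}.
\]
As $\kappa_X\kappa_Y\neq0$, the label of $\bar X$ is $\bar x$, and no other simple
object of $\cD_{g^{-1}}$ has this label. Thus labelling is injective. Moreover
$\kappa_{\bar X}=\kappa_X$, so $\kappa_X^2=1$. Both $\nu(X_1\otimes\dots\otimes X_r)$
and the product over $O$ in \eqref{signed} are nonnegative, so the signs $\kappa$ may
be dropped. This proves the formula.

Finally, $\kappa_X^2=1$ says that $d_X^2=\prod_od_{x_o}^2(\Dim\cC)^{|o|-1}$. The right
side is positive, and its sum over all of $\Irr(\cC)^{\Cyc(g)}$ is
$(\Dim\cC)^n=\Dim\cB$. By \eqref{equal}, the labels that occur already give this sum.
Hence every label occurs.
\end{proof}

We specialize to $G=\ZZ/n\ZZ$, acting by translation, and recover
\cite[Theorem 4.5]{BJ}. Put $c(g)=\gcd(g,n)$.

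\begin{cor}\label{cyclic}
Let $\cD$ be any spherical $\ZZ/n\ZZ$-crossed braided permutation extension of
$\cC^{\boxtimes n}$. The simple objects of $\cD_g$ can be indexed as $(g,X)$, with
$X\in\Irr(\cC^{\boxtimes c(g)})$, so that the following holds. For $g,h\in\ZZ/n\ZZ$ set
\[
p=\gcd(c(g),c(h)),\qquad k=\frac{n-c(g)-c(h)-c(g+h)}{2p}+1,
\]
and cut $X,Y,Z$ into consecutive blocks $X_i',Y_i',Z_i'\in\Irr(\cC^{\boxtimes p})$.
Then $k$ is a nonnegative integer, and
\[
N_{(g,X),(h,Y)}^{(g+h,Z)}=
{}^kN_{X'_1,\dots,X'_{c(g)/p},\,Y'_1,\dots,Y'_{c(h)/p}}^{Z'_1,\dots,Z'_{c(g+h)/p}},
\]
where the right side is the genus $k$ fusion coefficient of $\cC^{\boxtimes p}$.
\end{cor}

\begin{proof}
We first arrange that the spherical structure of $\cD$ extends that of $\cB$. The
isomorphisms $\sigma_{X,W}$ show that dimensions in $\cD$ satisfy $d_{g(W)}=d_W$ for
$W\in\cB$. A spherical structure is determined by its dimensions, so $\cD$ induces the
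same spherical structure on all $n$ copies of $\cC$. We give $\cC$ this structure,
which does not change the numbers ${}^kN$.

The cycles of $g$ are the residue classes modulo $c(g)$, so Theorem \ref{perm} provides
the indexing. Apply it to $(g,X)$, $(h,Y)$ and the dual of $(g+h,Z)$. The orbits of
$\langle g,h\rangle$ are the $p$ residue classes modulo $p$. Each has $n/p$ points and
contains $c(g)/p$, $c(h)/p$ and $c(g+h)/p$ cycles of the three permutations. So
\eqref{RH} gives $k_O=k$ for every orbit. The $j$-th orbit carries the $j$-th entry of
every block, and the product of the $p$ resulting coefficients of $\cC$ is the stated
coefficient of $\cC^{\boxtimes p}$.
\end{proof}

\end{document}
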